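\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\J}{\mathscr J}
\newcommand{\K}{\mathscr K}
\newcommand{\LL}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\R}{\mathscr R}
\newcommand{\Sc}{\mathscr S}
\newcommand{\W}{\mathscr W}
\newcommand{\X}{\mathscr X}
\newcommand{\x}{\times}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Cs}{Cs}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Subquasitoposes, higher and elementary}
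\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Garner and Lack, a reflective subcategory of a presheaf topos
consists of the $k$-separated $j$-sheaves, for some topologies $j\le k$, exactly
when the reflection $L$ has stable units and preserves monomorphisms. We extend
this theorem to $n$-toposes for all $1\le n\le\infty$. The condition on
monomorphisms has to be replaced by the requirement that every comparison map
$L(X\x_ZY)\to LX\x_{LZ}LY$ be monic. This changes nothing for $n=1$ but is
strictly stronger for $n\ge2$, and we also classify the reflections satisfying
only the original conditions. We deduce a Giraud theorem for Grothendieck
$n$-quasitoposes. Finally we settle the case, left open by Garner and Lack, of a
base which is not locally presentable. Their theorem extends to every quasitopos
with complete subobject lattices, but fails for a certain countable topos; over
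an arbitrary quasitopos, stable units must be replaced by a stable factorization
system.
\end{abstract}

\maketitle

\section{Introduction}

A presheaf is \emph{separated} for a Grothendieck topology $k$ when each
compatible family on a $k$-cover has at most one amalgamation. Given a second
topology $j\le k$, the $k$-separated $j$-sheaves form a category
$\Sep(k)\cap\Sh(j)$, and categories of this kind are called \emph{Grothendieck
quasitoposes}. Diffeological spaces and simplicial complexes are familiar
examples. There are two ways to recognize such a category without being given the
topologies:
\begin{enumerate}[(a)]
\item by Borceux and Pedicchio \cite{BP}, an abstract category has this form if
and only if it is locally presentable and locally cartesian closed, and its
strong equivalence relations are effective;
\item by Garner and Lack \cite[Theorem~6.1]{GL}, a reflective subcategory $\E$ of
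a presheaf topos has this form if and only if the reflection preserves
monomorphisms and has \emph{stable units}, meaning that it preserves pullbacks
over objects of $\E$.
\end{enumerate}
The theorem in (b) concerns presheaves of sets, and its proof relies on the
presentability of the ambient topos. We determine what happens when either
restriction is lifted.

Separated objects in $\infty$-toposes were studied by Gepner and Kock \cite{GK},
who introduced $\infty$-quasitoposes and proved a higher form of the ``only if''
part of (b). The reflection onto separated objects has also been studied in
homotopy type theory \cite{CORS} and, by related methods, in $\infty$-toposes
\cite{Vergura}. We know of no earlier converse, and of no higher form of (a). The
obvious converse is false: the functor $\pi_0$ from groupoids to sets has stable
units and preserves monomorphisms, but sets are not the separated sheaves for any
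pair of topologies on groupoids.

We say that a reflection $L$ \emph{embeds pullbacks} if all the comparison maps
\[
L(X\x_ZY)\longrightarrow LX\x_{LZ}LY
\]
are monomorphisms. Our main result, Theorem~\ref{thm:main}, is that a reflective
subcategory of an $n$-topos, for any $1\le n\le\infty$, has the form
$\Sep(k)\cap\Sh(j)$ for left exact localizations $j\le k$ if and only if the
reflection has stable units and embeds pullbacks. No accessibility is assumed,
and the case $n=1$ is (b). The localization $k$ is unique, and $j$ may be taken
to be a topology. Garner and Lack observed that $j$ is not unique; we show that
the possible topologies form an interval, and so obtain a bijective
classification. We also find, in Theorem~\ref{thm:literal}, all the reflections
of an $n$-topos which satisfy the two conditions of (b) as they stand.

With the main theorem in hand we can extend (a) as well. Call a morphism
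\emph{strong} if it is right orthogonal to all morphisms which are both monic and
epic. For $n=\infty$, Theorem~\ref{thm:giraud} says that the following classes of
$\infty$-categories coincide:
\begin{enumerate}[(i)]
\item those of the form $\Sep(k)\cap\Sh(j)$ with $k$ accessible;
\item the presentable ones with universal colimits in which strong morphisms
satisfy descent;
\item the presentable ones with universal colimits in which every groupoid object
$X_\bullet$ with $X_1\to X_0\x X_0$ strong is effective.
\end{enumerate}
There is a corresponding statement for each finite $n$.

The second restriction is discussed in the closing remark of \cite{GL}, whose
authors see no reason for their construction of $j$ to work over a topos or
quasitopos that is not locally presentable. We show that it does work over any
quasitopos whose subobject lattices are complete, and so over any locally small
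cocomplete topos. On the other hand the theorem itself is false for a certain
countable topos with a natural numbers object. Theorem~\ref{thm:elementary} gives
a necessary and sufficient condition which is valid over every quasitopos. In
these results $j$ is a universal closure operator, and an example shows that it
cannot always be chosen proper, even over a Grothendieck quasitopos.

The use of coarse objects, and the two classes $\J$ and $\K$ of monomorphisms
below, are taken from \cite{GL}. The arguments there use repeatedly that split
monomorphisms are monic and that surjections are epic. Both facts fail in higher
categories, so different proofs are needed.

Section~\ref{sect:prelims} fixes terminology, and Section~\ref{sect:conditions}
compares the various conditions on a reflection. In Section~\ref{sect:coarse} we
construct $k$, and in Section~\ref{sect:sub} we construct $j$ and prove the main
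theorem. Section~\ref{sect:giraud} contains the Giraud theorem.
Section~\ref{sect:elementary}, which concerns only ordinary categories, deals
with elementary quasitoposes.

\section{Preliminaries}\label{sect:prelims}

Until the end of Section~\ref{sect:giraud}, \emph{category} means
$(\infty,1)$-category; our reference is \cite{HTT}. Subcategories are full and
replete. We fix $1\le n\le\infty$. An \emph{$n$-category} is a category with
$(n-1)$-truncated mapping spaces. Truncation conditions involving $n$ are vacuous
when $n=\infty$.

A morphism $f\colon X\to Y$ is \emph{monic} if its diagonal $X\to X\x_YX$ is
invertible, \emph{epic} if its codiagonal $Y+_XY\to Y$ is invertible, and a
\emph{bimorphism} if it is both. If $g$ and $gf$ are monic then so is $f$. A
monomorphism with a section is invertible, and so is an epimorphism with a
retraction. In particular:
\begin{equation}\label{eq:cancel}
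\parbox{0.82\textwidth}{if a functor preserves monomorphisms and inverts a
composite $me$ with $m$ monic, then it inverts both $m$ and $e$.}
\end{equation}

An object $A$ is \emph{orthogonal} to $f$ if $\Map(Y,A)\to\Map(X,A)$ is
invertible, and \emph{$f$-separated} if this map is monic. The latter condition
holds just when $A$ is orthogonal to the codiagonal of $f$, and just when the
diagonal $A\to A\x A$ is right orthogonal to $f$. An object of a category $\E$ is
\emph{coarse} if it is orthogonal to all bimorphisms of $\E$, and a morphism is
\emph{strong} if it is right orthogonal to them. We write $\Cs(\E)$ for the
subcategory of coarse objects. When colimits are universal, bimorphisms are
stable under pullback, and the union of two subobjects is their pushout over
their intersection.

For finite $n$, an \emph{$n$-topos} is the category of $(n-1)$-truncated objects
of an $\infty$-topos; a $1$-topos is thus a Grothendieck topos. An $n$-topos is
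presentable, has universal colimits, and has a $0$-truncated subobject classifier
$\top\colon1\to\Omega$. We call effective epimorphisms \emph{surjections}.
Surjections and monomorphisms form a pullback-stable factorization system, the
image of a morphism is the colimit of its \v Cech nerve, and pullback along a
surjection reflects invertibility \cite[\S\S6.1.6, 6.2.3, 6.4.1]{HTT}. From now
on $\Sc$ is an $n$-topos.

\begin{lemma}\label{lem:graph}
Let $m\colon X\to Y$ be a monomorphism in $\Sc$, classified by $\chi$. Then
$Y+_XY$ is the union of the subobjects $(1,\top),(1,\chi)\colon Y\to Y\x\Omega$,
and the codiagonal is its projection to $Y$. In particular the codiagonal is
$0$-truncated, and the pushout of $m$ along itself is also a pullback.
\end{lemma}

\begin{proof}
The two graphs are monic since $\Omega$ is $0$-truncated, and their intersection,
as an object over $Y$, is $m$.
\end{proof}

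For a reflective subcategory $\F$ of $\Sc$, we write $\Sep(\F)$ for the
subcategory of objects admitting a monomorphism into an object of $\F$. If the
reflection preserves monomorphisms, these are the objects whose unit is monic.

\begin{lemma}\label{lem:sep}
Let $A\in\Sep(\F)$, and let $f\colon X\to Y$ be inverted by the reflection onto
$\F$. Then $A$ is $f$-separated. If $f$ is surjective then $A$ is orthogonal to
$f$.
\end{lemma}

\begin{proof}
Choose a monomorphism $A\to B$ with $B\in\F$. The monomorphism
$\Map(Y,A)\to\Map(Y,B)\simeq\Map(X,B)$ factors through the monomorphism
$\Map(X,A)\to\Map(X,B)$, which proves the first claim. If $f$ is surjective then
it is left orthogonal to both $A\to B$ and $B\to1$.
\end{proof}

A \emph{localization} $k$ of $\Sc$ is a reflective subcategory $\Sh(k)$ whose
reflection $a_k$ is left exact. We do not require it to be accessible. We put
$\Sep(k)=\Sep(\Sh(k))$, call a monomorphism \emph{$k$-dense} if $a_k$ inverts it,
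and write $j\le k$ if $\Sh(k)\subseteq\Sh(j)$. Applying $a_k$ to the square in
Lemma~\ref{lem:graph} shows that every bimorphism of $\Sh(k)$ is invertible.

We shall use the following known result.

\begin{theorem}\label{thm:top}
Let $\M$ be a pullback-stable class of monomorphisms in $\Sc$. The objects
orthogonal to $\M$ form an accessible localization $t$, and a morphism is right
orthogonal to $\M$ if and only if its naturality square for the unit $1\to a_t$
is a pullback. In particular, $\Sep(t)$ consists of the $\M$-separated objects.
\end{theorem}

For $n=\infty$ this says that the modality generated by a class of monomorphisms
is left exact; see \cite{ABFJ1,ABFJ2}, and compare \cite[\S6.2.1]{HTT} and
\cite[\S3]{RSS}. If $\Sc$ consists of the $(n-1)$-truncated objects of an
$\infty$-topos $\X$, apply this to the class of all pullbacks in $\X$ of members
of $\M$. The truncations of these pullbacks lie in $\M$, since truncation
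commutes with pullback along maps between truncated objects \cite[\S1]{GK}, and
left exact functors preserve truncated objects. The result for $\Sc$ follows by
restriction. The last sentence of the theorem comes from considering diagonals.

A localization of this kind will be called a \emph{topology}. The topology
\emph{generated} by a class of monomorphisms is the one determined by all their
pullbacks. Topologies on a presheaf category correspond to Grothendieck
topologies \cite[Proposition~6.2.2.17]{HTT}. For finite $n$ every localization is
a topology \cite[Proposition~6.4.1.6]{HTT}, but for $n=\infty$ this is not so.

\section{Conditions on a reflection}\label{sect:conditions}

Let $L\colon\Sc\to\E$ be a reflection, with unit $\ell$. Each cospan
$X\to Z\leftarrow Y$ has a comparison map
\[
c\colon L(X\x_ZY)\to LX\x_{LZ}LY.
\]
In the terminology of \cite{CHK}, $L$ has \emph{stable units} if $c$ is
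invertible whenever $Z\in\E$, and is \emph{semi-left-exact} if $c$ is invertible
whenever $Y,Z\in\E$. A reflection with stable units preserves finite products and
inverts every pullback of a unit. We say that $L$ \emph{embeds pullbacks} if $c$
is always monic. This is closely related to the \emph{quasi-lex} condition of
\cite{CM}, which asks that the comparison maps for finite limits be bimorphisms.

Our first observation is \cite[Theorem~3.5]{GL} when $n=1$ and $L$ preserves
monomorphisms. The argument below, which may well be known, uses only finite
limits.

\begin{lemma}\label{lem:su}
A reflection has stable units if and only if it is semi-left-exact and preserves
finite products.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, if $Z\in\E$ then $X\x_ZY$ is the pullback of
$X\x Y\to Z\x Z$ along the diagonal of $Z$, which is a morphism of $\E$. So
$L(X\x_ZY)\simeq(LX\x LY)\x_{Z\x Z}Z\simeq LX\x_ZLY$.
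\end{proof}

\begin{proposition}\label{prop:embed-mono}
Suppose that $L$ preserves finite products. If $L$ embeds pullbacks then it
preserves monomorphisms. The converse holds when $n=1$.
\end{proposition}

\begin{proof}
We first show that $L\top\colon1\to L\Omega$ is monic. Regard $\Omega$ as pointed
by $\top$. The equations $x\wedge\top=x=\top\wedge x$ and $x\wedge x=x$ hold as
equations between pointed maps, since $\Omega$ is $0$-truncated. For any $T$ the
functor $\Map(T,L-)$ preserves finite products, so the pointed space
$P=\Map(T,L\Omega)$ has a multiplication satisfying these equations up to pointed
homotopy. For $i\ge1$ this induces a homomorphism
$\mu\colon\pi_iP\x\pi_iP\to\pi_iP$ with
\[
g=\mu(g,g)=\mu(g,1)\,\mu(1,g)=g^2.
\]
Thus the component of the basepoint of $P$ is contractible, and $L\top$ is monic.

Now a monomorphism $X\to Y$ is a pullback of $\top$, so its image under $L$ is a
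composite $LX\to LY\x_{L\Omega}1\to LY$ of two monomorphisms.

If $n=1$ and $L$ preserves monomorphisms, then $c$ is a morphism of subobjects of
$LX\x LY$, and so is monic.
\end{proof}

The converse fails in every other dimension.

\begin{example}\label{ex:pi0}
Let $n\ge2$, let $\Sc$ be the $n$-topos of $(n-1)$-truncated spaces, and let
$L=\pi_0$ be the reflection onto sets. A pullback over a set is a disjoint union
of products, so $L$ has stable units. A monomorphism is an inclusion of
components, so $L$ preserves monomorphisms. But if $G$ is a non-trivial group,
the comparison map for $1\to BG\leftarrow1$ is $G\to1$, which is not monic.
\end{example}

\section{Coarse objects}\label{sect:coarse}

Throughout this section $L\colon\Sc\to\E$ has stable units and preserves
monomorphisms. It therefore preserves $0$-truncated objects. Let $\K$ be the
class of monomorphisms $m$ in $\Sc$ for which $Lm$ is epic in $\E$; equivalently,
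for which every object of $\E$ is $m$-separated. This class contains the
monomorphisms inverted by $L$, as well as the bimorphisms of $\E$.

\begin{lemma}\label{lem:K}
A monomorphism $m\colon X\to Y$, classified by $\chi$, lies in $\K$ if and only
if the maps $\ell\chi$ and $\ell\top$ from $Y$ to $L\Omega$ are homotopic. Hence
$\K$ is stable under pullback.
\end{lemma}

\begin{proof}
The two maps agree on $X$, so they agree on $Y$ if $m\in\K$.

Conversely, suppose that they agree, and let $U=Y+_XY$, seen as a subobject of
$Y\x\Omega$ by Lemma~\ref{lem:graph}. Then $LU$ is a subobject of $LY\x L\Omega$,
and it is the pushout in $\E$ of $Lm$ along itself. By assumption its two
coprojections $(1,L\top)$ and $(1,L\chi)$ define the same subobject $G$ of
$LY\x L\Omega$. So $LU\le G$ by the universal property of the pushout, while
clearly $G\le LU$. Since the projection $G\to LY$ is invertible, so is the
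codiagonal of $Lm$.

Finally, the pullback of $m$ along $f$ is classified by $\chi f$.
\end{proof}

Let $t$ be the topology generated by $\K$, and write $a$ for $a_t$.

\begin{proposition}\label{prop:coarse}
\begin{enumerate}[(i)]
\item We have $\E\subseteq\Sep(t)$, and the $t$-dense monomorphisms are precisely
the members of $\K$.
\item The functor $a$ maps $\E$ into itself. The subcategory
$\Cs(\E)=\E\cap\Sh(t)$ is reflective in $\Sc$, and its reflection $M=aL$ has
stable units and preserves monomorphisms. Moreover $\Sep(\Cs(\E))=\Sep(\E)$.
\item Every $0$-truncated object of $\Sh(t)$ lies in $\Cs(\E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The objects of $\E$ are $\K$-separated, so lie in $\Sep(t)$ by
Theorem~\ref{thm:top}. By Lemma~\ref{lem:sep}, every $t$-dense monomorphism
therefore lies in $\K$. The reverse inclusion is clear.

(ii) Let $A\in\E$. By (i) the unit $\eta\colon A\to aA$ is monic and lies in
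$\K$. So $L\eta=\ell\eta\colon A\to LaA$ is a bimorphism of $\E$, and also lies
in $\K$. It follows that $a$ inverts $\ell\colon aA\to LaA$; that is, the
composite
\[
aA\longrightarrow LaA\longrightarrow aLaA
\]
is invertible. The second map is monic by (i), so both maps are invertible and
$aA\in\E$. Hence $M=aL$ is a reflection onto $\E\cap\Sh(t)$. It inherits the two
stated properties from $L$, since $a$ is left exact. An object of $\E$ is
orthogonal to $m\in\K$ just when it is orthogonal to $Lm$, and the maps $Lm$ are
exactly the bimorphisms of $\E$; thus $\E\cap\Sh(t)=\Cs(\E)$. The last claim
holds because each $A\in\E$ embeds in $aA$.

(iii) If $M$ inverts a monomorphism $m$, then $Lm$ is $t$-dense, so is epic in
$\E$, and so $m\in\K$. Thus a monomorphism in $\Sh(t)$ which is inverted by $M$
is invertible. Now let $X\in\Sh(t)$ be $0$-truncated. Then $MX$ is $0$-truncated,
so the diagonal $X\to X\x_{MX}X$ is monic. It is inverted by $M$, being a section
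of a pullback of a unit, and is therefore invertible. This says that the unit
$X\to MX$ is monic; since $M$ inverts it, it too is invertible.
\end{proof}

When $n=1$, part (iii) gives $\Cs(\E)=\Sh(t)$, so that $M$ is left exact. In
general we have the following criterion.

\begin{proposition}\label{prop:lex}
The reflection $M\colon\Sc\to\Cs(\E)$ is left exact if and only if $L$ embeds
pullbacks.
\end{proposition}

\begin{proof}
The maps $LX\to MX$ are monic. If $M$ is left exact, then $c$ is a morphism
between subobjects of $M(X\x_ZY)\simeq MX\x_{MZ}MY$, and so is monic.

Conversely, suppose that $L$ embeds pullbacks, and consider a cospan
$X\to Z\leftarrow Y$. Since $L$ has stable units, $c$ may be identified with
$Lu$, where
\[
u\colon X\x_ZY\to X\x_{LZ}Y
\]
is the canonical map. Now $u$ is a pullback of the diagonal
$\delta\colon Z\to Z\x_{LZ}Z$. As a section of a pullback of a unit, $\delta$ is
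inverted by $L$. By \eqref{eq:cancel} the inclusion of its image is inverted by
$L$, and so lies in $\K$. By Lemma~\ref{lem:K} we may therefore write $u=me$ with
$m\in\K$ and $e$ surjective.

The map $Mu=a(c)$ is monic by hypothesis, and $Mm$ is invertible, so $Me$ is
monic. But $e$ is left orthogonal to all monomorphisms of $\Sc$, so $Me$ is left
orthogonal to all monomorphisms of $\Cs(\E)$, including itself. Thus $Me$ is
invertible, and so is $a(c)$. As $a$ is left exact, $a(c)$ is the comparison map
for $M$.
\end{proof}

\section{Subquasitoposes of $n$-toposes}\label{sect:sub}

We begin by passing in the other direction, from $M$ to $L$. When $M$ is left
exact, the first part of the next result is essentially
\cite[Proposition~3.3 and Corollary~3.4]{GL} and its higher version in \cite{GK}.

\begin{proposition}\label{prop:build}
Let $M\colon\Sc\to\F$ be a reflection which has stable units and preserves
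monomorphisms, and let $j$ be a localization with $\F\subseteq\Sh(j)$. Then
$\E=\Sep(\F)\cap\Sh(j)$ is reflective in $\Sc$. The reflection $L$ has stable
units, preserves monomorphisms, and agrees with $a_j$ on $\Sep(\F)$. If every
bimorphism of $\F$ is invertible, then $\F=\Cs(\E)$.
\end{proposition}

\begin{proof}
Let $L'X$ be the image of the unit $X\to MX$. By \eqref{eq:cancel} the surjection
$X\to L'X$ is inverted by $M$, so by Lemma~\ref{lem:sep} it is a reflection into
$\Sep(\F)$. Put $LX=a_jL'X$. This is a subobject of $a_jMX\simeq MX$, so lies in
$\E$, and $L$ is a reflection onto $\E$. Since $M$ preserves monomorphisms and
each $LX\to MX$ is monic, $L$ preserves monomorphisms.

Let $X\to Z\leftarrow Y$ be a cospan with $Z\in\E$. Since $Z\to MZ$ is monic,
$X\x_ZY\simeq X\x_{MZ}Y$, and so $M$ preserves this pullback. The maps
\[
X\x_ZY\longrightarrow L'X\x_ZL'Y\longrightarrow MX\x_{MZ}MY\simeq M(X\x_ZY)
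\]
are a surjection and a monomorphism, so the middle object is $L'(X\x_ZY)$.
Applying $a_j$, we see that $L$ has stable units.

For $A\in\E$ the unit $A\to MA$ is monic, and it is epic in $\E$ by
Lemma~\ref{lem:sep}. If $A$ is coarse then this unit has a retraction, so
$A\in\F$. On the other hand, the restriction $\E\to\F$ of $M$ is a left adjoint
preserving monomorphisms, so it preserves bimorphisms. If the bimorphisms of $\F$
are invertible, it follows that each object of $\F$ is coarse in $\E$.
\end{proof}

Now let $L\colon\Sc\to\E$ be any reflection which has stable units and preserves
monomorphisms, and keep the notation of Section~\ref{sect:coarse}. Let $\J$ be
the class of monomorphisms all of whose pullbacks are inverted by $L$, and let
$j_+$ be the topology generated by $\J$. Let $j_-$ be the topology generated by
the units $\ell X$ with $X\in\Sep(\E)$. These units lie in $\J$, and
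$\J\subseteq\K$, so $j_-\le j_+\le t$.

\begin{proposition}\label{prop:interval}
A topology $j$ satisfies $\E=\Sep(\E)\cap\Sh(j)$ if and only if
$j_-\le j\le j_+$.
\end{proposition}

\begin{proof}
Clearly $\E\subseteq\Sep(\E)\cap\Sh(j_+)$. If $X\in\Sep(\E)\cap\Sh(j_-)$ then $X$
is orthogonal to $\ell X$; so $\ell X$ has a retraction and $X\in\E$. This proves
sufficiency.

Conversely, suppose that $\E=\Sep(\E)\cap\Sh(j)$. Since $\E\subseteq\Sh(j)$, the
$j$-dense monomorphisms are inverted by $L$. As they are stable under pullback,
they lie in $\J$, and $j\le j_+$. By Proposition~\ref{prop:build} with $\F=\E$,
the unit $\ell X$ is $j$-dense for each $X\in\Sep(\E)$, so $j_-\le j$.
\end{proof}

We can now say what the conditions of Garner and Lack describe in dimension $n$.

\begin{theorem}\label{thm:literal}
For a reflection $L\colon\Sc\to\E$ of an $n$-topos, the following are equivalent:
\begin{enumerate}[(i)]
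\item $L$ has stable units and preserves monomorphisms;
\item $\E=\Sep(\F)\cap\Sh(j)$, where $j\le t$ are topologies on $\Sc$, and $\F$
is a reflective subcategory of $\Sh(t)$ which contains all the $0$-truncated
objects of $\Sh(t)$ and whose reflection has stable units.
\end{enumerate}
Both $\F$ and $t$ are determined by $\E$.
\end{theorem}

\begin{proof}
Given (i), take $\F=\Cs(\E)$ and use Propositions~\ref{prop:coarse}
and~\ref{prop:interval}.

Given (ii), the subobject classifier $\Omega_t$ of $\Sh(t)$ lies in $\F$. Every
monomorphism of $\Sh(t)$ is a pullback of $1\to\Omega_t$, and the reflection
$\Sh(t)\to\F$ preserves such pullbacks, so it preserves monomorphisms. The
composite reflection $M\colon\Sc\to\F$ thus has stable units and preserves
monomorphisms, and Proposition~\ref{prop:build} gives (i).

A monomorphism $m$ of $\Sh(t)$ is invertible as soon as $\Omega_t$ is
$m$-separated, since its classifying map is then $\top$. Hence the bimorphisms of
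$\F$ are invertible, and $\F=\Cs(\E)$. For the same reason, a monomorphism of
$\Sc$ is $t$-dense just when $M$ inverts it, and this determines $t$.
\end{proof}

For $n=1$ the only choice for $\F$ is $\Sh(t)$. In Example~\ref{ex:pi0} the
topologies $j$ and $t$ are trivial, and $\F$ is the category of sets. We come now
to the main theorem.

\begin{theorem}\label{thm:main}
Let $1\le n\le\infty$, and let $L\colon\Sc\to\E$ be a reflection of an $n$-topos.
The following are equivalent:
\begin{enumerate}[(i)]
\item $\E=\Sep(k)\cap\Sh(j)$ for localizations $j\le k$ of $\Sc$;
\item $L$ is semi-left-exact, preserves finite products, and embeds pullbacks;
\item $L$ has stable units and embeds pullbacks.
\end{enumerate}
In this case $\Sh(k)=\Cs(\E)$, so that $k$ is unique; $j$ may be chosen to be a
topology; and $k$ is accessible if and only if $L$ is.
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma~\ref{lem:su}.

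Suppose (iii). Then $L$ preserves monomorphisms by
Proposition~\ref{prop:embed-mono}, so $\Cs(\E)$ is a localization $k$ by
Proposition~\ref{prop:lex}. We have $j_+\le t\le k$ and $\Sep(k)=\Sep(\E)$ by
Proposition~\ref{prop:coarse}. Thus $\E=\Sep(k)\cap\Sh(j_+)$ by
Proposition~\ref{prop:interval}.

Suppose (i). By Proposition~\ref{prop:build}, $L$ has stable units and preserves
monomorphisms, and $\Sh(k)=\Cs(\E)$. So $L$ embeds pullbacks by
Proposition~\ref{prop:lex}.

If $L$ is accessible then so is $a_k=a_tL$. If $a_k$ is accessible, then so is
the functor $L'$ sending $X$ to the colimit of the \v Cech nerve of $X\to a_kX$,
and hence so is $L=a_{j_+}L'$.
\end{proof}

By Proposition~\ref{prop:embed-mono}, the case $n=1$ is \cite[Theorem~6.1]{GL}.
By Example~\ref{ex:pi0}, for no $n\ge2$ can ``embeds pullbacks'' be weakened to
``preserves monomorphisms''.

We call $\E$ a \emph{subquasitopos} of $\Sc$ if it satisfies the conditions of
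Theorem~\ref{thm:main}. For $n=1$, subquasitoposes are classified in
\cite[Theorem~5.2]{GL} by two closure operators, one on $\Sc$ and one on
$\Sep(k)$. The following classification uses only structure on $\Sc$.

\begin{corollary}\label{cor:bijection}
The assignment $(j,k)\mapsto\Sep(k)\cap\Sh(j)$ is a bijection onto the
subquasitoposes of $\Sc$ from the pairs in which $k$ is a localization and
$j\le k$ is a topology generated by monomorphisms with codomain in $\Sep(k)$.
\end{corollary}

\begin{proof}
Each subquasitopos comes from such a pair, namely $(j_-,k)$, and $k$ is unique.
Suppose that it also comes from $(j,k)$. Then $j_-\le j$ by
Proposition~\ref{prop:interval}. Let $m\colon X\to Y$ be a generator of $j$ with
$Y\in\Sep(k)$. Then $Lm$ is invertible, while $\ell X$ and $\ell Y$ are
$j_-$-dense, so $m$ is $j_-$-dense. Thus $j=j_-$.
\end{proof}

When $n=\infty$, every localization is a subquasitopos, so the uniqueness of $k$
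shows that it cannot always be a topology. We can say exactly when it is one.

\begin{corollary}\label{cor:bisite}
For a reflection $L\colon\Sc\to\E$ of an $n$-topos, the following are equivalent:
\begin{enumerate}[(i)]
\item $\E=\Sep(k)\cap\Sh(j)$ for topologies $j\le k$;
\item $L$ has stable units and preserves monomorphisms, and $\E$ consists of the
objects orthogonal to some pullback-stable class $\W$ of $0$-truncated morphisms.
\end{enumerate}
\end{corollary}

\begin{proof}
Given (i), let $\W$ consist of the $j$-dense monomorphisms and the codiagonals of
the $k$-dense monomorphisms. Then (ii) follows from Lemma~\ref{lem:graph},
Theorem~\ref{thm:top} and Proposition~\ref{prop:build}.

Given (ii), we know that $\E\subseteq\Sep(t)\cap\Sh(j_+)$, and we prove the
reverse inclusion. Write $w\in\W$ as $me$, with $m$ monic and $e$ surjective.
Every pullback of $w$ is inverted by $L$, so $m\in\J$ by \eqref{eq:cancel}. The
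diagonal of $e$ is also the diagonal of $w$. It is monic, and is inverted by $L$
since it is a section of a pullback of $w$; so it lies in $\K$. Therefore $a_te$
is monic as well as surjective in $\Sh(t)$, and is invertible. By
Lemma~\ref{lem:sep}, the objects of $\Sep(t)$ are orthogonal to $e$. The objects
of $\Sep(t)\cap\Sh(j_+)$ are thus orthogonal to $w$.
\end{proof}

\begin{remark}
The notion of $\infty$-quasitopos in \cite{GK} allows the monomorphisms in the
definition of $\Sep(k)$ to be replaced by the right class of another stable
factorization system. We do not treat that variant here.
\end{remark}

\section{Grothendieck $n$-quasitoposes}\label{sect:giraud}

A \emph{Grothendieck $n$-quasitopos} is a category equivalent to an accessible
subquasitopos of an $n$-topos. In this section we characterize such categories
intrinsically.

A pullback-stable class of morphisms is \emph{local} if the functor sending $Y$
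to the category of members of the class with codomain $Y$ turns colimits into
limits. In that case, a cartesian transformation of diagrams whose components lie
in the class remains cartesian when extended to the colimits
\cite[\S6.1.3]{HTT}. A groupoid object $X_\bullet$ is \emph{$n$-efficient} if
$X_1\to X_0\x X_0$ is $(n-2)$-truncated; we call it \emph{strong} if this map is
strong. We use Lurie's Giraud theorems
\cite[Theorems~6.1.0.6 and~6.4.1.5]{HTT}, which say that for a presentable
$n$-category with universal colimits the following are equivalent: it is an
$n$-topos; its $(n-2)$-truncated morphisms form a local class; its coproducts are
disjoint and its $n$-efficient groupoids are effective.

Coproducts in a quasitopos need not be disjoint, but the following substitute
comes for free.

\begin{lemma}\label{lem:coprod}
Let $B=\coprod_iB_i$ in a presentable category with universal colimits. The
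injections $B_i\to B$ are monic, and $0\to B_i\x_BB_{i'}$ is a bimorphism for
$i\ne i'$. Any coproduct of bimorphisms is a bimorphism.
\end{lemma}

\begin{proof}
Write $B=B_i+B'$. Pulling back to $B_i$, we decompose the terminal object of the
slice over $B_i$ as $1=U+V$, where $U=B_i\x_BB_i$ has a global point. The map
$1=U+V\to U$ which is the identity on $U$ and constant on $V$ exhibits $U$ as a
retract of $1$. So $U\simeq1$, and $B_i\to B$ is monic.

The map from $P=B_i\x_BB_{i'}$ to $B$ factors through both of the monomorphisms
$B_i\to B$ and $B'\to B$. Pulling back the decomposition gives $P+P\simeq P$, so
$0\to P$ is epic. It is monic because it is a coproduct injection.

Let $A=\coprod_iA_i\to B$ be a coproduct of bimorphisms; it is certainly epic.
Its diagonal $A\to A\x_BA$ is the coproduct of the invertible maps
$A_i\to A_i\x_BA_i$ and the maps $0\to A_i\x_BA_{i'}$ for $i\ne i'$. The latter
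are pullbacks of bimorphisms. So the diagonal is epic, and as it has a retraction
it is invertible.
\end{proof}

Now let $\E$ be a presentable $n$-category with universal colimits. Choose a
small dense subcategory $\C$ closed under finite limits
\cite[Proposition~5.4.7.4]{HTT}, and let $\Sc$ be the $n$-topos of presheaves of
$(n-1)$-truncated spaces on $\C$. The restricted Yoneda embedding identifies $\E$
with a subcategory of $\Sc$ having an accessible reflection $L$.

This reflection has stable units; compare \cite[\S1]{GK}. Indeed, for $Z\in\E$,
both $L(X\x_ZY)$ and $LX\x_ZLY$ preserve colimits in each of the variables
$X,Y\in\Sc/Z$, and the comparison is invertible when $X$ and $Y$ are
representable.

Let $\B$ be the class of all pullbacks in $\Sc$ of bimorphisms of $\E$, and let
$a$ be the reflection for the topology that it generates. Since $L$ has stable
units, it sends the members of $\B$ to bimorphisms of $\E$. Hence the coarse
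objects of $\E$ are precisely those orthogonal to $\B$, and every $Z\in\E$ is
$\B$-separated, so that $Z\to aZ$ is monic.

\begin{proposition}\label{prop:hull}
Suppose that the strong $n$-efficient groupoids in $\E$ are effective. Then for
each $Z\in\E$ we have $aZ\in\E$, and $Z\to aZ$ is a bimorphism of $\E$.
\end{proposition}

\begin{proof}
It is enough to find a bimorphism $e\colon Z\to Z'$ in $\E$ with $Z'$ coarse, for
then $Z'\simeq aZ$.

Up to equivalence there is only a set of spans $B_i\leftarrow A_i\to Z$ in $\E$
in which $B_i\in\C$ and $A_i\to B_i$ is a bimorphism. Taking coproducts in $\E$,
we obtain a map $f\colon A\to Z$ and, by Lemma~\ref{lem:coprod}, a bimorphism
$m\colon A\to B$. Every map from a representable to $Z$ factors through $f$, so
$f$ is surjective in $\Sc$. The composite $A\to Z\to aZ$ extends along $m$ to a
map $g\colon B\to aZ$. Let $I$ be the image of $g$, so that $Z\le I\le aZ$, and
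let $G_\bullet$ be the \v Cech nerve of $g$.

We claim that $G_1=B\x_{aZ}B$ lies in $\E$. The map $G_1\to B\x B$ is a pullback
of the diagonal of $aZ$, so it is $(n-2)$-truncated and right orthogonal to $\B$.
Its pullback along the bimorphism $m\x m$ is $A\x_ZA\to A\x A$. So for any $V$
over $B\x B$, with pullback $V'$ along $m\x m$, we have
\[
\Map_{B\x B}(V,G_1)\simeq\Map_{B\x B}(V',G_1)\simeq\Map_{A\x A}(V',A\x_ZA).
\]
If $U\to V$ is inverted by $L$, then so is $U'\to V'$, because $L$ has stable
units. Since $A\x A$, $A\x_ZA$ and $B\x B$ lie in $\E$, it follows that $G_1$ is
orthogonal to every map inverted by $L$. This proves the claim.

Thus $G_\bullet$ is a strong $n$-efficient groupoid in $\E$. Its colimit in $\Sc$
is $I$, so its colimit in $\E$ is $Z'=LI$. By effectivity,
$B\x_IB\to B\x_{Z'}B$ is invertible. This map is the pullback of the diagonal
$I\to I\x_{Z'}I$ along a surjection, so $I\to Z'$ is monic. Hence the composite
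$e\colon Z\to I\to Z'$ is monic. By \eqref{eq:cancel}, $a$ inverts $Z\to I$. So
every object of $\E$ is separated for this map, by Lemma~\ref{lem:sep}, and $e$
is epic in $\E$.

It remains to show that $Z'$ is coarse. Each bimorphism of $\E$ is the colimit of
its pullbacks to objects of $\C$, so we need only consider a bimorphism $P\to Q$
with $Q\in\C$. As this is epic, it suffices to show that each $h\colon P\to Z'$
extends to $Q$. The pullback $P_0\to P$ of $e$ along $h$ is a bimorphism, so
$Q\leftarrow P_0\to Z$ is one of our spans. The composite $Q\to B\to I\to Z'$
therefore agrees with $h$ on $P_0$. Since $P_0\to P$ is epic, it agrees with $h$
on $P$.
\end{proof}

\begin{theorem}\label{thm:giraud}
For $1\le n\le\infty$ and a category $\E$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\E$ is a Grothendieck $n$-quasitopos;
\item $\E$ is a presentable $n$-category with universal colimits, in which the
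$(n-2)$-truncated strong morphisms form a local class;
\item $\E$ is a presentable $n$-category with universal colimits, in which every
strong $n$-efficient groupoid is effective.
\end{enumerate}
In this case $\E$ is a subquasitopos of a presheaf $n$-topos.
\end{theorem}

\begin{proof}
Suppose (i), with $\E=\Sep(k)\cap\Sh(j)$. Since the reflection is accessible and
semi-left-exact, $\E$ is presentable with universal colimits. The subcategory
$\F=\Sh(k)=\Cs(\E)$ is an $n$-topos, and the reflection $H\colon\E\to\F$ is left
exact. A monomorphism of $\E$ inverted by $H$ is a bimorphism, by
Lemma~\ref{lem:sep}. Each $f\colon X\to Y$ in $\E$ factors as
\[
X\longrightarrow Y\x_{HY}HX\longrightarrow Y.
\]
The first map is monic, since the units of $H$ are, and it is inverted by $H$; so
it is a bimorphism. The second is strong, being a pullback of a map between
coarse objects. Hence $f$ is strong just when the first map is invertible. It
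follows that $H$ induces an equivalence, natural in $Y$, from the category of
strong morphisms into $Y$ to $\F/HY$; the inverse is pullback along $Y\to HY$.
Both functors preserve $(n-2)$-truncated morphisms. These form a local class in
$\F$, and $H$ preserves colimits, so (ii) holds.

Suppose (ii); we adapt the proof of \cite[Proposition~6.1.3.19]{HTT}. Let
$X_\bullet$ be a strong $n$-efficient groupoid with colimit $Q$. Its d\'ecalage
$D_r=X_{r+1}$ has colimit $X_0$. Restriction to the first $r+1$ vertices and to
the last vertex defines a transformation
$\alpha\colon D_\bullet\to X_\bullet\x X_0$. This is cartesian, since both
$D_\bullet$ and $X_\bullet\x X_0$ are cartesian over $X_\bullet$. Its components
are pullbacks of $X_1\to X_0\x X_0$, so lie in our local class. Hence $\alpha$
remains cartesian when extended to the colimit $X_0\to Q\x X_0$. In degree zero
this says that $X_1\simeq X_0\x_QX_0$, which proves (iii).

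Suppose (iii), and take $\C$, $\Sc$, $L$ and $a$ as above. By
Proposition~\ref{prop:hull}, $a$ restricts to a left exact reflection of $\E$
onto $\F=\Cs(\E)$. Now $\F$ is presentable, as the intersection of two accessible
reflective subcategories of $\Sc$, and it inherits universal colimits from $\E$.
Its coproducts are disjoint by Lemma~\ref{lem:coprod}, since $a$ inverts
bimorphisms. An $n$-efficient groupoid in $\F$ is strong in $\E$, so is effective
in $\E$, and hence in $\F$. Thus $\F$ is an $n$-topos.

The functor $M=aL\colon\Sc\to\F$ preserves colimits, and its restriction to $\C$
is left exact. It is therefore left exact. For $n=\infty$ this is
\cite[Proposition~6.1.5.2]{HTT}. For finite $n$, write $\F$ as the
$(n-1)$-truncated objects of an $\infty$-topos $\X$, and apply that proposition
to $\C\to\X$. The resulting left exact cocontinuous functor on presheaves of
spaces commutes with truncation \cite[Proposition~5.5.6.28]{HTT}, and so
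restricts to $M$.

Since each $LX\to MX$ is monic, the comparison map of $L$ for a pullback is a
morphism of subobjects of $M(X\x_ZY)$. So $L$ embeds pullbacks, and
Theorem~\ref{thm:main} gives (i).
\end{proof}

For $n=1$, the morphisms in (ii) are the usual strong monomorphisms, and the
groupoids in (iii) are the strong equivalence relations; we recover the theorem
of \cite{BP}. For $n=\infty$, condition (ii) provides classifying objects for the
relatively $\kappa$-compact strong morphisms, for all sufficiently large regular
$\kappa$ \cite[Proposition~6.1.6.7]{HTT}. These play the part of the strong
subobject classifier of an ordinary quasitopos.

\section{Elementary quasitoposes}\label{sect:elementary}

In this final section categories are ordinary ones, and $\Sc$ is an arbitrary
quasitopos. For a universal closure operator $j$ on $\Sc$, we write $\Sh(j)$ and
$\Sep(j)$ for the objects which are orthogonal to, or separated for, the
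$j$-dense monomorphisms. We write $j\le k$ if every $j$-dense monomorphism is
$k$-dense. An operator $k$ is \emph{proper} if the closure of a strong subobject
is always strong. In that case $\Sh(k)$ has a left exact reflection, and
$\Sep(k)$ consists of the subobjects of $k$-sheaves \cite[A4.3, A4.4]{Elephant}.
On a topos, all universal closure operators are proper, and they correspond to
Lawvere--Tierney topologies.

As in \cite{GL}, a \emph{subquasitopos} of $\Sc$ is a reflective subcategory $\E$
whose reflection $L$ has stable units and preserves monomorphisms. By
\cite[Proposition~5.1]{GL} there is then a proper $k$ such that $\Sep(k)$
consists of the objects with monic unit, and such that every monomorphism
inverted by $L$ is $k$-dense. The problem is to find $j$.

\begin{lemma}\label{lem:sandwich}
With $\E$ and $k$ as above, let $j$ be a universal closure operator. Suppose that
$L$ inverts the $j$-dense monomorphisms, and that $\ell X$ is $j$-dense for each
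$X\in\Sep(k)$. Then $j\le k$ and $\E=\Sep(k)\cap\Sh(j)$.
\end{lemma}

\begin{proof}
The first hypothesis gives $j\le k$ and $\E\subseteq\Sep(k)\cap\Sh(j)$. By the
second, if $X\in\Sep(k)\cap\Sh(j)$ then $\ell X$ has a retraction, so $X\in\E$.
\end{proof}

The relationship between stable units and stable factorization systems has been
studied in \cite{CJKP} and \cite{Shulman}. The gap between the two is exactly
what is at issue here.

\begin{theorem}\label{thm:elementary}
For a reflection $L\colon\Sc\to\E$ of a quasitopos, the following are equivalent:
\begin{enumerate}[(i)]
\item $\E=\Sep(k)\cap\Sh(j)$ for universal closure operators $j\le k$ with $k$
proper;
\item $L$ preserves monomorphisms, and there is a pullback-stable factorization
system $(\LL,\R)$ on $\Sc$ such that $\E$ consists of the objects $X$ for which
$X\to1$ lies in $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (ii). The units of $L$ lie in $\LL$, and $L$ inverts all members of
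$\LL$, so $L$ has stable units and $\E$ is a subquasitopos. Factor a monomorphism
$A'\to A$ as $l\colon A'\to N$ in $\LL$ followed by $r\colon N\to A$ in $\R$. The
map $A'=A'\x_AA'\to N\x_AN$ is a composite of two pullbacks of $l$, so lies in
$\LL$, and it equalizes the two projections to $N$. By orthogonality the
projections are equal, so $r$ is monic. Thus $j(A')=N$ defines a universal
closure operator, whose dense monomorphisms are the monomorphisms in $\LL$. Now
apply Lemma~\ref{lem:sandwich}.

Suppose (i), and let $M$ be the reflection onto $\Sh(k)$. Recall that a
quasitopos is regular. Let $\LL$ consist of the morphisms which are inverted by
$M$ and have $j$-dense image; this class is stable under pullback. Let $\R$
consist of the composites $pi$, where $i$ is a $j$-closed monomorphism and $p$ is
a pullback of a morphism of $k$-sheaves. Each member of $\LL$ is left orthogonal
to both $i$ and $p$. Given $f\colon X\to Y$, the induced map
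$X\to P=Y\x_{MY}MX$ is inverted by $M$. Let $N\le P$ be the $j$-closure of its
image. By \eqref{eq:cancel} the map $X\to N$ lies in $\LL$, and $N\to Y$ lies in
$\R$. So $(\LL,\R)$ is a stable factorization system.

The map $X\to1$ lies in $\R$ just when $X$ is a $j$-closed subobject of a
$k$-sheaf. Every $k$-sheaf is a $j$-sheaf, and a subobject of a $j$-sheaf is a
$j$-sheaf just when it is $j$-closed. So these objects are exactly the objects of
$\E$. Finally, the factorization of $X\to1$ exhibits $LX$ as a subobject of $MX$,
and so $L$ preserves monomorphisms.
\end{proof}

A completeness assumption much weaker than local presentability makes the extra
condition automatic. The proof is modelled on Joyal's construction of the largest
topology for which a given object of a topos is a sheaf \cite[A4.5]{Elephant}.

\begin{theorem}\label{thm:complete}
Suppose that the subobjects of each object of the quasitopos $\Sc$ form a small
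complete lattice. Then the conditions of Theorem~\ref{thm:elementary} hold if and
only if $L$ has stable units and preserves monomorphisms.
\end{theorem}

\begin{proof}
Necessity was seen above. Conversely, let $\E$ be a subquasitopos, and let $\J$
be the class of monomorphisms all of whose pullbacks are inverted by $L$. It is
closed under pullback and composition. If $A_1\le A_2\le A$ and $A_1\to A$ lies
in $\J$, then so does its pullback $A_1\to A_2$, and hence so does $A_2\to A$.

Fix a monomorphism $m\colon A'\to A$. For $B\in\E$, let
\[
u_B\colon A\x B\longrightarrow\Pi_mm^*(A\x B)
\]
be the unit in $\Sc/A$. By the Yoneda lemma, $u_B$ is invertible just when $B$ is
orthogonal to all pullbacks of $m$. Its construction commutes with pullback along
any $f\colon Y\to A$. Using equalizers and the internal homs of $\Sc/A$, form the
object of two-sided inverses of $u_B$. This is a subobject $I_B\le A$ through
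which $f$ factors just when $f^*u_B$ is invertible. Put
$j(A')=\bigcap_{B\in\E}I_B$. Since $f$ has an image, it factors through $j(A')$
just when it factors through each $I_B$. Thus
\[
f\text{ factors through }j(A')\quad\Longleftrightarrow\quad f^*m\in\J.
\]
This shows that $j$ commutes with pullback, that $A'\le j(A')$, and that this
inclusion lies in $\J$. The last closure property of $\J$ noted above makes $j$
monotone, and closure under composition makes it idempotent. So $j$ is a
universal closure operator whose dense monomorphisms are the members of $\J$, and
Lemma~\ref{lem:sandwich} applies.
\end{proof}

The theorem covers every locally small topos which is complete or cocomplete, and
every complete well-powered quasitopos, such as that of convergence spaces. Its
hypothesis cannot simply be dropped.

\begin{example}\label{ex:countable}
There is a topos with a natural numbers object having subquasitoposes which are
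not of the form $\Sep(k)\cap\Sh(j)$.

Consider the presheaves on the ordered set $\omega$ with values in sets of rank
less than $\omega+\omega$. They form a small topos with a natural numbers object,
whose subterminal objects form a chain $U_0<U_1<\dots<U_\omega=1$. By the
L\"owenheim--Skolem theorem it has a countable elementary subcategory $\Sc$ (not
full) containing all the $U_i$. The relevant properties are first-order, so $\Sc$
is a topos with a natural numbers object and with the same chain of subterminal
objects.

For $N\subseteq\omega$, let $\E_N$ consist of the objects isomorphic to $U_i$ for
some $i\in N\cup\{\omega\}$. This is reflective: $LX$ is the least such $U_i$
containing the support of $X$. Every morphism of $\E_N$ is monic, so $L$
preserves monomorphisms. The support of a product is the meet of the supports,
and a monotone map of chains preserves binary meets, so $L$ preserves finite
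products. A pullback over a subterminal object is a product, so $L$ has stable
units.

Thus $\Sc$ has $2^{\aleph_0}$ subquasitoposes. But it has only countably many
morphisms $\Omega\to\Omega$, and hence only countably many pairs of
Lawvere--Tierney topologies.
\end{example}

Our last example shows that $j$ cannot be required to be proper in
Theorems~\ref{thm:elementary} and~\ref{thm:complete}. In particular, properness
of $j$ has to be omitted from the extension to Grothendieck quasitoposes
indicated in \cite[Remark~6.3]{GL}.

\begin{example}\label{ex:proper}
Let $\Sc$ be the category of sets equipped with a subset. It consists of the
$\neg\neg$-separated presheaves on the two-element chain, so is a Grothendieck
quasitopos. Its subterminal objects are $0<U<1$, where $U$ is a singleton with
the empty subset. Only $0$ and $1$ are strong subobjects of $1$. As in
Example~\ref{ex:countable}, the objects $U$ and $1$ span a subquasitopos $\E$.

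Let $j$ be proper, so that the closure of $0\le1$ is either $0$ or $1$. In the
first case $0$ is closed in every object. It is then a $j$-sheaf, and it is
$k$-separated for every $k$, although it does not lie in $\E$. In the second case
$0\to1$ is $j$-dense, and $U$ is not a $j$-sheaf. In neither case can we have
$\E=\Sep(k)\cap\Sh(j)$.
\end{example}

\end{document}
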